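\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Inhomogeneous LPP from a difference equation]{Fluctuations of Inhomogeneous Geometric Last Passage Percolation from a Difference Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Byun, Jung and Simm proved that geometric last passage percolation with exponentially varying parameters has Tracy--Widom or Bessel fluctuations, according to the strength of the inhomogeneity. We give a simpler proof of these results and of the underlying edge limits of the $q$-deformed Jacobi unitary ensemble, for the full range of parameters. At the soft edge we use only the difference equation of the little $q$-Jacobi polynomials. A Taylor expansion of its coefficients identifies the Airy kernel, and one summation by parts gives the bounds needed for the Fredholm determinants. No contour integral or asymptotic formula for the polynomials is required. At the hard edge we take the limit directly in the sum that defines the kernel.
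\end{abstract}

\maketitle

\section{Introduction}

Most limit theorems for exactly solvable growth models are proved in two stages. An algebraic identity first turns the observable into the extreme particle of a determinantal point process. One then finds the asymptotics of the correlation kernel, and this is usually where the work lies. The model example is Johansson's treatment \cite{Joh00} of last passage percolation (LPP) with i.i.d.\ geometric weights through the Meixner ensemble.

Byun, Jung and Simm \cite{BJS26} recently carried out this programme for geometric weights with parameters $\alpha^2q^{i+j-2}$. The point process is then the $q$-deformed Jacobi unitary ensemble ($q$-JUE). Its soft edge gives Tracy--Widom fluctuations for fixed $\alpha$, and its hard edge gives Bessel fluctuations when $\alpha$ is close to $1$.

Their soft-edge proof applies steepest descent to an integral representation of the little $q$-Jacobi polynomials. It needs a dilogarithmic phase, a global contour, two cancellations in the Christoffel--Darboux formula, and a separate analysis of the region beyond the edge. The other established approach to inhomogeneous LPP starts from the contour integral kernel of the Schur measure. It also depends on uniform control of steepest descent curves; see Emrah \cite{Em16}, who treats ergodic parameter sequences. One may therefore ask the following.
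\begin{center}
\emph{Can the Tracy--Widom limit be read off from the difference equation alone?}
\end{center}

The idea of studying a kernel through an operator of which it is a spectral projection is due to Borodin and Olshanski \cite{BO07}. It works very well for limits that remain on the lattice, including bulk limits of $q$-ensembles \cite{BGR10,NNS22}. At a soft edge, Olshanski \cite{Ol08} and Knizel \cite{Kn15} used it to derive the Airy kernel formally. For Sturm--Liouville operators, Bornemann \cite{Bo16} proved in this way that the projections converge strongly. This does not give the law of the extreme particle. He observed that a gradient bound on the kernel and an integrable bound on its diagonal would suffice, and left open whether they have a comparably simple proof. For Schr\"odinger operators, Deleporte and Lambert \cite{DL21} obtained locally uniform convergence of the kernel by a semiclassical analysis of the propagator.

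The main point of the present paper is that, for the $q$-JUE, both missing bounds follow from a single short energy estimate, Proposition~\ref{prop:energy}. Its ingredients are classical. One is Agmon's method of exponential weights \cite{Ag82}. The other is the application of a one-dimensional Sobolev inequality to an orthonormal family, as in the proof of the Lieb--Thirring inequality by Eden and Foias \cite{EF91}; see \cite{Sa13} for a discrete version. This estimate replaces all of the contour analysis in \cite[Section~6.2 and Appendix~B]{BJS26}. Not even the norms of the polynomials enter the soft-edge proof.

At the hard edge we start, as \cite{BJS26} does, from the termwise limit of the hypergeometric series. A telescoping sum then takes the place of the Christoffel--Darboux formula, the contiguous relation and the derivative estimates. The duality with LPP is that of \cite{BJS26}, where it is also traced to \cite{FR05}, and we include its short proof. No result of \cite{BJS26} is assumed.

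Sections~\ref{sec:LPP} and~\ref{sec:qJUE} state the results for LPP and for the $q$-JUE. Section~\ref{sec:duality} deduces the former from the latter, and Section~\ref{sec:proof} proves the two edge limits. Appendix~\ref{app:density}, which the other proofs do not use, recovers the limiting density of the $q$-JUE from the same difference equation. We do not revisit the exponential model of \cite{BJS26}, which reduces to the classical JUE.

\section{Last passage percolation in an inhomogeneous environment}\label{sec:LPP}

Let $\alpha,q\in(0,1)$, and let $\omega_{ij}$, $i,j\ge1$, be independent with
\[
\PP(\omega_{ij}=k)=(1-\alpha^2q^{i+j-2})(\alpha^2q^{i+j-2})^k,\qquad k\in\Z_{\ge0}.
\]
The passage time $G_{n,m}$ is the maximum of $\sum_{(i,j)\in\pi}\omega_{ij}$ over up-right paths $\pi$ from $(1,1)$ to $(n,m)$. Throughout, $\lambda>0$ is fixed and
\[
q=e^{-\lambda/N},\qquad \s=e^{-\lambda}.
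\]

The limit laws are built from the Airy and Bessel kernels, which we write in their integral forms (see e.g.\ \cite{Bo16,TW94}):
\begin{align}
K_{\Ai}(u,v)&=\int_0^\infty\Ai(u+t)\Ai(v+t)\,dt,\notag\\
K^{\rm Bessel}_\nu(x,y)&=\frac14\int_0^1J_\nu(\sqrt{tx})J_\nu(\sqrt{ty})\,dt,\qquad \nu>-1.\label{eq:Bessel}
\end{align}
The GUE Tracy--Widom distribution is $F_{\rm TW}(s)=\det(I-K_{\Ai})_{L^2(s,\infty)}$.

We express the constants of \cite{BJS26} through two parameters $A,B\in(0,1]$. Put
\[
P=\sqrt{(1-A\s)(1-AB\s)},\qquad Q=\sqrt{A(1-\s)(1-B\s)},\qquad \Xi=\s(1+A-AB\s),
\]
and
\begin{equation}\label{eq:ab}
a=\s\Big(\frac{P-Q}{1-AB\s^2}\Big)^2,\qquad
b=\s\Big(\frac{P+Q}{1-AB\s^2}\Big)^2,\qquad
\kappa=\frac2\lambda\sqrt{\frac{(1-\s)(1-B\s)}{\s}}.
\end{equation}
For $A<1$ we also set
\begin{equation}\label{eq:theta}
\theta=\frac{\sqrt{(1-a)(1-Bb)}\mp\sqrt{(1-b)(1-Ba)}}{\lambda a\sqrt{(1-a)(1-Ba)(b-a)}},\qquad
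\sigma=\frac1{\lambda a\theta^{2/3}},\qquad
\omega=-1-\frac{\log a}{\lambda},
\end{equation}
with the minus sign if $\Xi\ge1$ and the plus sign otherwise. The next two statements are \cite[Theorems~2.1 and~2.2]{BJS26}.

\begin{thm}[\textbf{Weak inhomogeneity}]\label{thm:weak}
Fix $\alpha\in(0,1)$ and $\gamma\ge1$, and take $A=\alpha^2$, $B=\s^{\gamma-1}$. Then $G_{\lfloor\gamma N\rfloor,N}/N\to\omega$ in probability, and for $s\in\R$,
\[
\lim_{N\to\infty}\PP\bigg[\frac{G_{\lfloor\gamma N\rfloor,N}-\omega N}{\sigma N^{1/3}}\le s\bigg]=F_{\rm TW}(s).
\]
\end{thm}

\begin{thm}[\textbf{Strong inhomogeneity}]\label{thm:strong}
Fix $\eta>0$ and $\gamma\ge1$, and take $\alpha=e^{-\eta/N}$, $B=\s^{\gamma-1}$ and $\nu=2\eta/\lambda-1$. Then $G_{\lfloor\gamma N\rfloor,N}/(N\log N)\to2/\lambda$ in probability, and for $s\in\R$,
\[
\lim_{N\to\infty}\PP\bigg[\frac{G_{\lfloor\gamma N\rfloor,N}-\frac2\lambda N\log N}{N/\lambda}\le s\bigg]
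=\det\big(I-K_\nu^{\rm Bessel}\big)_{L^2(0,\kappa^2e^{-\lambda-s})}.
\]
\end{thm}

\section{The \texorpdfstring{$q$}{q}-deformed Jacobi unitary ensemble}\label{sec:qJUE}

Write $(z;q)_\infty=\prod_{j\ge0}(1-zq^j)$, and $(z;q)_r=(z;q)_\infty/(zq^r;q)_\infty$ for real $r$. For $\sa,\sfb>-1$, the $q$-JUE consists of $N$ particles $x_j=q^{h_j}$, where $(h_1,\dots,h_N)\in\Z_{\ge0}^N$ has probability proportional to
\begin{equation}\label{eq:qJUE}
\prod_{i<j}(q^{h_i}-q^{h_j})^2\prod_{j=1}^Nw(h_j),\qquad w(h)=q^{(\sa+1)h}(q^{h+1};q)_{\sfb}.
\end{equation}
Its smallest particle is $x_{\min}=q^{h_{\max}}$, where $h_{\max}=\max_jh_j$. We allow any sequences of parameters with
\begin{equation}\label{eq:scaling}
\sa=c_1N+O(1),\qquad \sfb=c_2N+O(1),\qquad c_1,c_2\ge0,
\end{equation}
and use \eqref{eq:ab} and \eqref{eq:theta} with $A=\s^{c_1}$ and $B=\s^{c_2}$.

\begin{thm}[\textbf{Extreme particle of the $q$-JUE}]\label{thm:edge}
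Assume \eqref{eq:scaling}, and let $s_N\to s\in\R$.
\begin{enumerate}
\item[\textup{(i)}] \textbf{\textup{(Hard edge)}} Let $\sa=\nu>-1$ be fixed. With $L=N/\lambda$ and $h_*=L\log(\kappa^2N^2)$,
\[
\lim_{N\to\infty}\PP(h_{\max}\le h_*+Ls_N)=\det\big(I-K_\nu^{\rm Bessel}\big)_{L^2(0,e^{-s})}.
\]
\item[\textup{(ii)}] \textbf{\textup{(Soft edge)}} Let $c_1>0$. With $L=\sigma N^{1/3}$ and $h_*=(N/\lambda)\log(1/a)$,
\[
\lim_{N\to\infty}\PP(h_{\max}\le h_*+Ls_N)=F_{\rm TW}(s).
\]
\end{enumerate}
\end{thm}

\begin{rem}[The smallest particle]
Taking logarithms and absorbing the errors into $s_N$, we obtain from (i) and (ii), respectively,
\begin{align*}
\PP\big(x_{\min}>t/(\kappa N)^2\big)&\to\det\big(I-K_\nu^{\rm Bessel}\big)_{L^2(0,t)},\qquad t>0,\\
\PP\big(x_{\min}\ge a-s/(\theta N)^{2/3}\big)&\to F_{\rm TW}(s).
\end{align*}
This is \cite[Theorem~3.2]{BJS26}. The uniformity in $\sfb-c_2N$ stated there follows because \eqref{eq:scaling} allows arbitrary bounded sequences. The condition written there as $\lambda\le\lambda_c$ is our $\Xi\ge1$. Indeed, the latter reads $\s^{c_1+1}(1-\s^{c_2+1})/(1-\s)\ge1$, and the left-hand side increases from $0$ to $c_2+1$ on $0<\s<1$.
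\end{rem}

\section{Duality and the passage times}\label{sec:duality}

\subsection{Duality}

\begin{prop}[\textbf{LPP and the $q$-JUE}]\label{prop:duality}
Let $n\ge N$, $q^{\sa+1}=\alpha^2$ and $\sfb=n-N$. Then $G_{n,N}$ has the same law as $h_{\max}-N+1$.
\end{prop}

\begin{proof}
By the Robinson--Schensted--Knuth correspondence (see e.g.\ \cite[Section~2]{FR05}), $G_{n,N}$ has the law of $\mu_1$, where the partition $\mu$ has at most $N$ parts and probability proportional to
\[
\alpha^{2|\mu|}\,s_\mu(1,q,\dots,q^{n-1})\,s_\mu(1,q,\dots,q^{N-1}).
\]
By the bialternant formula, the Schur polynomial $s_\mu(1,\dots,q^{n-1})$ is the Vandermonde product of the numbers $q^{\mu_j+n-j}$, $1\le j\le n$, times a factor independent of $\mu$. Put $h_j=\mu_j+N-j$ for $j\le N$. The exponents are then $h_1+\sfb,\dots,h_N+\sfb,\sfb-1,\dots,0$, so
\[
s_\mu(1,\dots,q^{n-1})\propto\prod_{i<j\le N}(q^{h_j}-q^{h_i})\prod_{j\le N}(q^{h_j+1};q)_{\sfb}.
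\]
The other Schur polynomial is the case $\sfb=0$. Since $\alpha^{2|\mu|}\propto\prod_jq^{(\sa+1)h_j}$, we obtain \eqref{eq:qJUE} with the particles ordered, and $\mu_1=h_1-N+1$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:weak} and~\ref{thm:strong}}

Apply Proposition~\ref{prop:duality} with $n=\lfloor\gamma N\rfloor$, so that $c_2=\gamma-1$.

For fixed $\alpha$ we have $\sa=c_1N-1$ with $\s^{c_1}=\alpha^2$. Theorem~\ref{thm:edge}~(ii) applies with $h_*=(1+\omega)N$, and the choice $s_N=s-1/L$ gives the Tracy--Widom limit.

For $\alpha=e^{-\eta/N}$ we have $\sa=\nu$. Theorem~\ref{thm:edge}~(i) with $s_N=s+\lambda-\log\kappa^2-1/L$ gives the Bessel limit.

The laws of large numbers follow because both limits are probability distribution functions. For the second, recall that $0\le K_\nu^{\rm Bessel}\le I$. Hence its Fredholm determinant on $(0,t)$ lies between $1-m(t)$ and $e^{-m(t)}$, where $m(t)=\int_0^tK_\nu^{\rm Bessel}(x,x)\,dx$. As $xK_\nu^{\rm Bessel}(x,x)=\frac14\int_0^xJ_\nu(\sqrt r)^2dr$, the function $m$ increases from $0$ to $\infty$. \qed

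\section{Fluctuations and proof of Theorem~\ref{thm:edge}}\label{sec:proof}

From now on $N$ is sufficiently large, and $C$ denotes positive constants independent of $N$ and of the lattice site. Set
\[
\beta(h)=q^{\sa}(q^{-h}-q^{\sfb+1}),\qquad \delta(h)=q^{-h}-1,\qquad E_n=(q^{-n}-1)(1-q^{n+\sa+\sfb+1}).
\]
Then $0=E_0<E_1<\cdots$, and
\[
E_N=E+O(N^{-1}),\qquad E:=(1-\s)(1-AB\s)/\s.
\]
The little $q$-Jacobi polynomials $p_n$, normalised by $p_n(0)=1$, satisfy
\[
\sum_{h\ge0}w(h)p_m(q^h)p_n(q^h)=Z_n\one_{m=n}.
\]
Their difference equation \cite[Eq.~(14.12.5)]{KLS10} is
\[
\beta(h)\big(p_n(q^h)-p_n(q^{h+1})\big)+\delta(h)\big(p_n(q^h)-p_n(q^{h-1})\big)=E_n\,p_n(q^h).
\]
The functions $\varphi_n(h)=\sqrt{w(h)/Z_n}\,p_n(q^h)$ form an orthonormal basis of $\ell^2(\Z_{\ge0})$, by the Weierstrass approximation theorem. Since $w(h)\beta(h)=w(h+1)\delta(h+1)$, they satisfy
\begin{equation}\label{eq:diff}
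\big(\beta(h)+\delta(h)\big)\varphi_n(h)-\tau(h)\varphi_n(h+1)-\tau(h-1)\varphi_n(h-1)=E_n\varphi_n(h),
\end{equation}
where $\tau(h)=\sqrt{\beta(h)\delta(h+1)}$ and $\tau(-1)=0$.

Let $D$ be the self-adjoint operator defined by $D\varphi_n=E_n\varphi_n$. Pairing with each $\varphi_n$ shows that finitely supported sequences lie in its domain, and that $D$ acts on them by the left-hand side of \eqref{eq:diff}. As an orthogonal polynomial ensemble, \eqref{eq:qJUE} is determinantal with kernel
\[
K_N(h,h')=\sum_{n<N}\varphi_n(h)\varphi_n(h'),\qquad\text{that is,}\qquad K_N=\one_{(-\infty,0)}(D-E_N).
\]
We extend $K_N$ by zero to $\Z^2$ and, at either edge, define
\[
k_N(u,v)=L\,K_N\big(\lfloor h_*+Lu\rfloor,\lfloor h_*+Lv\rfloor\big),\qquad u,v\in\R.
\]
Both proofs end with the following standard argument; cf.\ \cite[Lemma~3.1]{Joh00}.

\begin{lem}\label{lem:Fredholm}
Let $s_N\to s$. Suppose that $k_N\to k$ pointwise, and that $k_N(u,u)\le Ce^{-cu}$ for $u\ge s-1$ and some $c>0$. Then
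\[
\PP(h_{\max}\le h_*+Ls_N)\to\det(I-k)_{L^2(s,\infty)}.
\]
\end{lem}

\begin{proof}
Let $s_N'=(\lfloor h_*+Ls_N\rfloor+1-h_*)/L$, which tends to $s$. The probability equals
\[
\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{(s_N',\infty)^m}\det\big[k_N(u_i,u_j)\big]_{i,j=1}^m\,du_1\cdots du_m.
\]
The matrices are positive semidefinite, so Hadamard's inequality bounds the integrand by $\prod_iCe^{-cu_i}$. Dominated convergence gives the claim.
\end{proof}

\subsection{Hard edge scaling limit}

Here $\sa=\nu$, so $A=1$ and $\kappa^2\lambda^2=4E$. Write $\varepsilon=\lambda/N=1/L$. We view the sum defining $K_N$ as an integral against the measure
\[
m_N=\varepsilon^{2\nu+1}\sum_{n<N}Z_n^{-1}\,\delta_{E_n},
\]
where $\delta_{E_n}$ is the unit mass at $E_n$.

\begin{lem}\label{lem:hard}
Let $\mathcal J(z)=\Gamma(\nu+1)z^{-\nu/2}J_\nu(2\sqrt z)$. As $N\to\infty$:
\begin{enumerate}
\item[\textup{(a)}] $p_n(\varepsilon^2z)-\mathcal J(E_nz)\to0$, uniformly for $n<N$ and bounded $z\ge0$;
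\item[\textup{(b)}] $m_N$ converges weakly to $\Gamma(\nu+1)^{-2}\,r^\nu\one_{(0,E)}(r)\,dr$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The series \cite[Eq.~(14.12.1)]{KLS10} can be written as
\[
p_n(\varepsilon^2z)=\sum_{k\ge0}(-z)^k\prod_{j=1}^kg_j\,(E_n-E_{j-1}),\qquad
g_j=\frac{\varepsilon^2q^{-\nu/2}}{4\sinh\frac{\varepsilon j}2\,\sinh\frac{\varepsilon(j+\nu)}2},
\]
in which the terms with $k>n$ vanish. For fixed $j$ we have $E_{j-1}\to0$ and $g_j\to1/(j(j+\nu))$, which gives the power series of $\mathcal J(E_nz)$ term by term. Since $\sinh x\ge x$, the $k$th term is at most $C^k/\prod_{j\le k}j(j+\nu)$ in absolute value. This bound is summable and independent of $n$.

(b) The norm formula \cite[Eq.~(14.12.2)]{KLS10} reads
\[
Z_n^{-1}=q^{-n(\nu+1)}(1-q^{2n+\nu+\sfb+1})\frac{(q^{n+1};q)_\nu(q^{n+\sfb+1};q)_\nu}{(q;q)_\nu^2},
\]
understood by continuity if $n=\nu+\sfb+1=0$. The identity
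\begin{multline*}
(1-q^{\nu+1})(1-q^{2n+\nu+\sfb+1})\\
=(1-q^{n+\nu+1})(1-q^{n+\nu+\sfb+1})-q^{\nu+1}(1-q^n)(1-q^{n+\sfb})
\end{multline*}
makes the sum telescope:
\[
\sum_{n<M}Z_n^{-1}=q^{-(M-1)(\nu+1)}\frac{(q^M;q)_{\nu+1}(q^{M+\sfb};q)_{\nu+1}}{(1-q^{\nu+1})(q;q)_\nu^2},\qquad M\ge1.
\]
As $q\to1$, one has $(q;q)_\nu\sim\varepsilon^\nu\Gamma(\nu+1)$, and $(z;q)_r\to(1-z)^r$ locally uniformly in $|z|<1$; see \cite[Sections~1.3 and~1.10]{GR04}. Thus, for $M=\lfloor tN\rfloor$ with $0<t\le1$,
\[
E_M\to e(t):=(\s^{-t}-1)(1-B\s^t),\qquad
m_N\big([0,E_M)\big)\to\frac{e(t)^{\nu+1}}{(\nu+1)\Gamma(\nu+1)^2}.
\]
Since $e(t)$ increases continuously from $0$ to $E$, the distribution functions and the total masses converge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge} (i)]
Let $u$ be bounded below, and put $h=\lfloor h_*+Lu\rfloor$ and $z=e^{-u}/(4E)$. Then $q^h=\varepsilon^2z(1+O(\varepsilon))$. Since $1-x/(1-q)\le(x;q)_\infty\le1$ for $x\in[0,1]$, we also have $w(h)=(\varepsilon^2z)^{\nu+1}(1+O(\varepsilon))$.

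By Lemma~\ref{lem:hard}, the values $p_n(q^h)$, $n<N$, and the mass of $m_N$ are bounded. Hence $k_N(u,u)\le Ce^{-(\nu+1)u}$. With $z'=e^{-v}/(4E)$, the same lemma and \eqref{eq:Bessel} give
\[
k_N(u,v)\to\frac{(zz')^{\frac{\nu+1}2}}{\Gamma(\nu+1)^2}\int_0^E\mathcal J(rz)\mathcal J(rz')\,r^\nu dr
=e^{-\frac{u+v}2}K_\nu^{\rm Bessel}(e^{-u},e^{-v}).
\]
Now apply Lemma~\ref{lem:Fredholm} and substitute $x=e^{-u}$ in the determinant.
\end{proof}

\subsection{Soft edge scaling limit}

Here $A<1$. In the variable $y=q^{-h}\ge1$, the coefficients $\beta+\delta$ and $\tau$ of \eqref{eq:diff} are approximated by
\begin{equation}\label{eq:symbol}
d_\infty(y)=y-1+A(y-B),\qquad \tau_\infty(y)=\sqrt{A(y-1)(y-B)}.
\end{equation}
Thus $D$ is a discrete Schr\"odinger operator whose potential is approximately
\[
U(y)=d_\infty(y)-2\tau_\infty(y)=\big(\sqrt{y-1}-\sqrt{A(y-B)}\big)^2.
\]
The function $U$ is convex, because the geometric mean of two non-negative affine functions is concave. The edge will be the point at which $U$ rises through the level $E$. We first check that this agrees with \eqref{eq:ab} and \eqref{eq:theta}.

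\begin{lem}\label{lem:constants}
Let $y_*=1/a$ and $\tau_*=\tau_\infty(y_*)$. Then
\[
y_*>1,\qquad U(y_*)=E,\qquad U'(y_*)>0,\qquad \lambda\sigma^3y_*U'(y_*)=\tau_*.
\]
\end{lem}

\begin{proof}
Put $F=(1-A\s)(1-B\s)/\s$. Expanding the definitions gives
\begin{gather*}
P^2-Q^2=(1-A)(1-AB\s^2),\qquad (P\pm Q)^2=\s(1-A)^2+\s\big(\sqrt E\pm\sqrt{AF}\big)^2,\\
F-E=(1-A)(1-B),\qquad \s(E-AF)=(1-A)(1-\Xi).
\end{gather*}
Let $\xi_\pm=(\sqrt E\pm\sqrt{AF})/(1-A)$ and $\zeta_\pm=(\sqrt F\pm\sqrt{AE})/(1-A)$. The first three identities yield
\begin{equation}\label{eq:squares}
1/a=1+\xi_+^2=B+\zeta_+^2,\qquad 1/b=1+\xi_-^2=B+\zeta_-^2.
\end{equation}
Since $\xi_+-\sqrt A\,\zeta_+=\sqrt E$ and $\zeta_+-\sqrt A\,\xi_+=\sqrt F$, we find
\[
U(y_*)=E,\qquad U'(y_*)=\frac{\sqrt{EF}}{\xi_+\zeta_+},\qquad \tau_*=\sqrt A\,\xi_+\zeta_+.
\]
Moreover $\zeta_->0$, and $\xi_-$ has the sign of $1-\Xi$. In both cases of \eqref{eq:theta}, the numerator of $\theta$ is therefore
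\[
\sqrt{ab}\,(\xi_+\zeta_-+\xi_-\zeta_+)=\frac{2\sqrt{abEF}}{1-A},
\qquad\text{while}\qquad b-a=\frac{4ab\sqrt{AEF}}{(1-A)^2}.
\]
Hence $\sigma^3=(\lambda a)^{-3}\theta^{-2}=a\sqrt A\,\xi_+^2\zeta_+^2/(\lambda\sqrt{EF})$, which is the last claim.
\end{proof}

Write $u_h=(h-h_*)/L$, so that $y=q^{-h}=y_*\exp(\lambda\sigma^3u_h/L^2)$. We need the exact potential $V$, and the potential $W$ that appears when \eqref{eq:diff} is weighted by $e^{u_h}$:
\begin{align*}
V(h)&=\beta(h)+\delta(h)-E_N-\big(\tau(h)+\tau(h-1)\big),\\
W(h)&=\beta(h)+\delta(h)-E_N-\cosh(1/L)\big(\tau(h)+\tau(h-1)\big).
\end{align*}

\begin{lem}\label{lem:coefficients}
The coefficients have the following properties.
\begin{enumerate}
\item[\textup{(a)}] Uniformly for bounded $u_h$,
\[
\tau(h)\to\tau_*,\qquad \tau(h)-\tau(h-1)=O(L^{-3}),\qquad L^2V(h)-\tau_*u_h\to0.
\]
\item[\textup{(b)}] We have $\tau(h)\ge1/C$ for $h\ge h_*/2$, and there is a constant $R$ such that
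\[
W(h)\ge-CL^{-2}(1+|u_h|)\,\one_{u_h\le R}\qquad\text{for all }h\ge0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $h\ge h_*/2$ we have $y\ge\sqrt{y_*}>1$, so $y-1$ and $y-B$ are comparable with $y$. Also $q^{\sa}=A+O(1/N)$ and $q^{\sfb}=B+O(1/N)$. Uniformly in this range, both $\tau(h)$ and $\tau(h-1)$ therefore equal $\tau_\infty(y)+O(yL^{-3})$, and
\[
V(h)=U(y)-E+O(yL^{-3}).
\]
This gives the lower bound on $\tau$. With Lemma~\ref{lem:constants} and Taylor's formula, it also gives (a).

In the same range, the convexity of $U$ gives
\[
W(h)\ge U'(y_*)(y-y_*)-CyL^{-2}=y\Big[U'(y_*)\big(1-e^{-\lambda\sigma^3u_h/L^2}\big)-CL^{-2}\Big].
\]
The bracket increases with $u_h$, and is positive at $u_h=R$ if $R$ is a large enough constant. For $u_h\le R$, the variable $y$ is bounded and $y-y_*\ge y_*\lambda\sigma^3u_h/L^2$, which gives the stated bound. Finally, for $h<h_*/2$ we have $W(h)=O(1)$, while $L^{-2}|u_h|\ge h_*/(2L^3)$, a positive constant.
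\end{proof}

We come to the key estimate. Define vectors in $\R^N$ by
\[
\Psi(h)=e^{u_h}\big(\varphi_0(h),\dots,\varphi_{N-1}(h)\big),\qquad\Psi(-1)=0,
\]
so that $|\Psi(h)|^2=e^{2u_h}K_N(h,h)$. Write $\nabla f(h)=f(h+1)-f(h)$ and
\[
T=\sum_{h\ge-1}|\nabla\Psi(h)|^2.
\]
Orthonormality bounds $|\Psi|^2$ in terms of $\sqrt T$, and the difference equation bounds $T$ linearly in terms of $|\Psi|^2$. Together they bound both quantities.

\begin{prop}[\textbf{Energy estimate}]\label{prop:energy}
We have
\[
T\le CL^{-2},\qquad L\,K_N(h,h)\le Ce^{-u_h}\quad\text{for all }h\ge0.
\]
\end{prop}

\begin{proof}
For fixed $N$ we have $\varphi_n(h)^2=O(q^{(\sa+1)h})$, and the coefficients of \eqref{eq:diff} are $O(q^{-h})$. Since $q^{\sa}e^{2/L}\to A<1$, all sums below converge absolutely. In particular $T<\infty$.

Fix $h$, choose a unit vector $\mathbf e\in\R^N$ with $\langle\mathbf e,\Psi(h)\rangle=|\Psi(h)|$, and put $f(k)=\langle\mathbf e,\Psi(k)\rangle$. Orthonormality gives $\sum_ke^{-2u_k}f(k)^2=1$, and hence $\sum_{k\le h}f(k)^2\le e^{2u_h}$. By the Cauchy--Schwarz inequality,
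\begin{equation}\label{eq:sup}
|\Psi(h)|^2=f(h)^2=\sum_{k=-1}^{h-1}\big(f(k+1)+f(k)\big)\nabla f(k)\le2e^{u_h}\sqrt T.
\end{equation}

Next, multiply \eqref{eq:diff} by $e^{2u_h}\varphi_n(h)$, and sum over $h\ge0$ and $n<N$. As $E_n\le E_N$,
\[
\sum_{h\ge0}\big(\beta(h)+\delta(h)-E_N\big)|\Psi(h)|^2\le2\cosh(1/L)\sum_{h\ge0}\tau(h)\langle\Psi(h),\Psi(h+1)\rangle.
\]
Inserting $2\langle\Psi(h),\Psi(h+1)\rangle=|\Psi(h)|^2+|\Psi(h+1)|^2-|\nabla\Psi(h)|^2$, we obtain
\begin{equation}\label{eq:energy}
\cosh(1/L)\sum_{h\ge0}\tau(h)|\nabla\Psi(h)|^2\le-\sum_{h\ge0}W(h)|\Psi(h)|^2.
\end{equation}

Since $\sum_hK_N(h,h)=N$ and $h_*/L$ is of order $N^{2/3}$, the sites $h<h_*/2$ contribute at most $4Ne^{(2-h_*)/L}\le L^{-2}$ to $T$. For the other sites we use \eqref{eq:energy}, Lemma~\ref{lem:coefficients}~(b) and \eqref{eq:sup}. This gives
\[
T\le L^{-2}+CL^{-2}\sqrt T\sum_{h:\,u_h\le R}(1+|u_h|)e^{u_h}\le L^{-2}+CL^{-1}\sqrt T,
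\]
because the points $u_h$ have spacing $1/L$. Hence $L\sqrt T\le C$, and \eqref{eq:sup} gives the bound on $K_N(h,h)$.
\end{proof}

To identify the limit we follow \cite{BO07,Bo16}, using two standard facts.
\begin{enumerate}
\item[(S1)] Let $H_N$ and $H$ be self-adjoint, and suppose that $H_Nf\to Hf$ for all $f$ in a core of $H$. If $0$ is not an eigenvalue of $H$, then $\one_{(-\infty,0)}(H_N)\to\one_{(-\infty,0)}(H)$ strongly \cite[Chapter~VIII, Corollary~1.6 and Theorem~1.15]{Ka76}.
\item[(S2)] The operator $H=-d^2/du^2+u$ is essentially self-adjoint on $C_c^\infty(\R)$ and has no eigenvalues. The projection $\one_{(-\infty,0)}(H)$ has kernel $K_{\Ai}$; see e.g.\ \cite[Appendix]{Bo16}.
\end{enumerate}

\begin{lem}\label{lem:strong}
As integral operators on $L^2(\R)$, $k_N\to K_{\Ai}$ strongly.
\end{lem}

\begin{proof}
Writing $h_*+Lu=h+t$ with $h\in\Z$ and $t\in[0,1)$ identifies $L^2(\R)$ with $\ell^2(\Z)\otimes L^2(0,1)$. Extend $D-E_N$ by zero to $\ell^2(\Z)$, and let $H_N=\tau_*^{-1}L^2(D-E_N)\otimes I$. For $f\in C_c^\infty(\R)$ and large $N$,
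\begin{align*}
\tau_*H_Nf(u)&=L^2V(h)f(u)-L^2\tau(h)\big(f(u+\tfrac1L)-2f(u)+f(u-\tfrac1L)\big)\\
&\quad+L^2\big(\tau(h)-\tau(h-1)\big)\big(f(u-\tfrac1L)-f(u)\big).
\end{align*}
By Lemma~\ref{lem:coefficients}~(a), $H_Nf\to-f''+uf$ uniformly, with supports in a fixed compact set. So (S1) and (S2) give $K_N\otimes I=\one_{(-\infty,0)}(H_N)\to K_{\Ai}$ strongly. Finally, $k_N=(K_N\otimes I)\Pi_N$, where $\Pi_N$ averages over each cell of length $1/L$, and $\Pi_N\to I$ strongly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge} (ii)]
We have $k_N(u,v)=\langle\Phi_N(u),\Phi_N(v)\rangle$, where $\Phi_N(u)=\sqrt L\,e^{-u_h}\Psi(h)$ and $h=\lfloor h_*+Lu\rfloor$. The Cauchy--Schwarz inequality gives $|\Psi(h)-\Psi(h')|^2\le|h-h'|\,T$. By Proposition~\ref{prop:energy}, on each compact set we thus have
\[
|\Phi_N(u)|\le C,\qquad|\Phi_N(u)-\Phi_N(u')|\le C\big(|u-u'|+1/L\big)^{1/2}.
\]
For $0<r<1$, it follows that $k_N(u,v)$ is within $C(r+1/L)^{1/2}$ of the average of $k_N$ over $[u,u+r]\times[v,v+r]$. By Lemma~\ref{lem:strong}, this average converges to that of the continuous function $K_{\Ai}$. Letting $N\to\infty$ and then $r\to0$ shows that $k_N\to K_{\Ai}$ pointwise. Proposition~\ref{prop:energy} also gives $k_N(u,u)\le Ce^{-u}$, so Lemma~\ref{lem:Fredholm} completes the proof.
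\end{proof}

\appendix

\section{The limiting density}\label{app:density}

The following is \cite[Theorem~3.1]{BJS26}, proved there by large deviations and a constrained equilibrium problem. It also follows from \eqref{eq:diff}, by the lattice form of the spectral projection method \cite{BO07,NNS22}.

\begin{thm}[\textbf{Limiting density of the $q$-JUE}]
Assume \eqref{eq:scaling}. Almost surely, the empirical distribution of $x_1,\dots,x_N$ converges weakly to $\varrho(x)\,dx/(\lambda x)$ on $(0,1)$. Here $\varrho=0$ on $(0,a)$, $\varrho=\one_{\Xi<1}$ on $(b,1)$, and
\[
\varrho(x)=\frac1\pi\arccos\frac{1+A-(\s^{-1}+AB\s)x}{2\sqrt{A(1-x)(1-Bx)}},\qquad a\le x\le b.
\]
\end{thm}

\begin{proof}
Fix $t>0$, put $x=e^{-\lambda t}$, and evaluate \eqref{eq:symbol} at $y=1/x$. Extend $D-E_N$ by zero to $\ell^2(\Z)$ and shift it by $\lfloor tN\rfloor$. On finitely supported sequences, it converges to the convolution operator with symbol $d_\infty-2\tau_\infty\cos\vartheta-E$. This operator is bounded and has no eigenvalues, so (S1) gives
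\begin{equation}\label{eq:bulk}
K_N(\lfloor tN\rfloor,\lfloor tN\rfloor)\to\frac1\pi\big|\{\vartheta\in(0,\pi):d_\infty-2\tau_\infty\cos\vartheta<E\}\big|.
\end{equation}
We have $x(d_\infty-E)=1+A-(\s^{-1}+AB\s)x$, and comparison of coefficients gives
\begin{equation}\label{eq:factor}
x^2\big(4\tau_\infty^2-(d_\infty-E)^2\big)=\big((1+AB+E)^2-4AB\big)(x-a)(b-x).
\end{equation}
Here $0\le a<b\le1$, where $b\le1$ follows from \eqref{eq:squares} and continuity in $A$. The affine function $x(d_\infty-E)$ has no zero in $(0,1)\setminus[a,b]$. It is positive at $0$ and equals $(\Xi-1)/\s$ at $1$. Hence the limit in \eqref{eq:bulk} is $\varrho(x)$.

We next check that no mass is lost. Since $d_\infty\ge2\tau_\infty$,
\[
\varrho(x)=\frac1\pi\int_0^E\frac{\one_{|d_\infty-r|<2\tau_\infty}}{\sqrt{4\tau_\infty^2-(d_\infty-r)^2}}\,dr.
\]
With $A$ and $B$ held fixed, \eqref{eq:factor} remains valid when $\s$ is replaced by any $z\in(\s,1)$. This replaces $E$ by $r=z^{-1}+ABz-1-AB$. Using $\int_a^b((x-a)(b-x))^{-1/2}dx=\pi$ and Tonelli's theorem, we get
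\[
\int_0^1\varrho(x)\frac{dx}{\lambda x}=\int_0^E\frac{dr}{\lambda\sqrt{(1+AB+r)^2-4AB}}=\int_{\s}^1\frac{dz}{\lambda z}=1.
\]
Both sides of \eqref{eq:bulk} are therefore probability densities in $t$. By Scheff\'e's lemma, the mean empirical distribution converges to the stated limit.

It remains to apply a standard variance bound; cf.\ \cite{Ha15}. Let $X$ be multiplication by $q^h$, and let $f$ be $1$-Lipschitz. Then
\[
\operatorname{Var}\sum_jf(x_j)=\frac12\sum_{h,k}\big(f(q^h)-f(q^k)\big)^2K_N(h,k)^2\le\|(I-K_N)XK_N\|_{\rm HS}^2\le1,
\]
because $(I-K_N)XK_N$ has rank one and norm at most one. Chebyshev's inequality and the Borel--Cantelli lemma, applied to a countable dense family of such $f$, give almost sure convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag82} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.

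\bibitem{Bo16} F. Bornemann, \emph{On the scaling limits of determinantal point processes with kernels induced by Sturm--Liouville operators}, SIGMA \textbf{12} (2016), 083.

\bibitem{BGR10} A. Borodin, V. Gorin and E. M. Rains, \emph{$q$-Distributions on boxed plane partitions}, Selecta Math. \textbf{16} (2010), 731--789.

\bibitem{BO07} A. Borodin and G. Olshanski, \emph{Asymptotics of Plancherel-type random partitions}, J. Algebra \textbf{313} (2007), 40--60.

\bibitem{BJS26} S.-S. Byun, Y.-G. Jung and N. Simm, \emph{Inhomogeneous geometric last passage percolation and the $q$-deformed Jacobi unitary ensemble}, arXiv:2610.38646.

\bibitem{DL21} A. Deleporte and G. Lambert, \emph{Universality for free fermions and the local Weyl law for semiclassical Schr\"odinger operators}, arXiv:2109.02121.

\bibitem{EF91} A. Eden and C. Foias, \emph{A simple proof of the generalized Lieb--Thirring inequalities in one-space dimension}, J. Math. Anal. Appl. \textbf{162} (1991), 250--254.

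\bibitem{Em16} E. Emrah, \emph{Limit shape and fluctuations for exactly solvable inhomogeneous corner growth models}, PhD thesis, arXiv:1612.08521.

\bibitem{FR05} P. J. Forrester and E. M. Rains, \emph{Interpretations of some parameter dependent generalizations of classical matrix ensembles}, Probab. Theory Related Fields \textbf{131} (2005), 1--61.

\bibitem{GR04} G. Gasper and M. Rahman, \emph{Basic hypergeometric series}, 2nd ed., Cambridge University Press, 2004.

\bibitem{Ha15} A. Hardy, \emph{Average characteristic polynomials of determinantal point processes}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{51} (2015), 283--303.

\bibitem{Joh00} K. Johansson, \emph{Shape fluctuations and random matrices}, Comm. Math. Phys. \textbf{209} (2000), 437--476.

\bibitem{Ka76} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem{Kn15} A. Knizel, \emph{Moduli spaces of $q$-connections and gap probabilities}, arXiv:1506.06718.

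\bibitem{KLS10} R. Koekoek, P. A. Lesky and R. F. Swarttouw, \emph{Hypergeometric orthogonal polynomials and their $q$-analogues}, Springer, 2010.

\bibitem{NNS22} A. Nazarov, P. Nikitin and D. Sarafannikov, \emph{Skew Howe duality and $q$-Krawtchouk polynomial ensemble}, arXiv:2208.10331.

\bibitem{Ol08} G. Olshanski, \emph{Difference operators and determinantal point processes}, arXiv:0810.3751.

\bibitem{Sa13} A. Sahovic, \emph{New constants in discrete Lieb--Thirring inequalities for Jacobi matrices}, arXiv:1312.1907.

\bibitem{TW94} C. A. Tracy and H. Widom, \emph{Level spacing distributions and the Bessel kernel}, Comm. Math. Phys. \textbf{161} (1994), 289--309.

\end{thebibliography}

\end{document}
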